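\documentclass[pre,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aloc}{\alpha_{\rm loc}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Exact local roughness exponent and divergent slopes of the Villain-Lai-Das Sarma equation in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local roughness exponent of the one-dimensional nonlinear molecular-beam-epitaxy class has been estimated numerically as $0.96$--$0.98$. This was taken as evidence that the Villain-Lai-Das Sarma (VLDS) equation scales normally, with the two-loop exponent $\alpha=1-\epsilon$. We prove that the VLDS equation with a lattice cutoff has $\aloc=1$ exactly and that its mean square slope diverges with size and time, so that normal scaling fails. The proof holds at every coupling, for a class of discretizations that respect the energy inequality of the continuum equation. It also shows that a power-law structure factor forces $\alpha\ge1$. For an upwind discretization we prove $2/3\le\alpha\le4/3$ with no scaling hypothesis, and we obtain the exact asymptotic law $\av{h(\nabla h)^2}\simeq DL/12\lambda$. The method also gives $\alpha\ge1$ for the Clarke-Vvedensky model and a divergent hop length for the conserved restricted solid-on-solid model.
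\end{abstract}

\maketitle

\section{Introduction}

A film that grows by deposition and relaxes only by surface diffusion is expected to belong to the nonlinear molecular-beam-epitaxy (nMBE) universality class~\cite{BS,Krug97}. The usual lattice representatives are the conserved restricted solid-on-solid (CRSOS)~\cite{KPK}, Clarke-Vvedensky (CV)~\cite{CV} and Das Sarma-Tamborenea (DT)~\cite{DT} models. The class is defined by the Villain-Lai-Das Sarma (VLDS) equation~\cite{Villain,LDS}, which in one dimension reads
\begin{equation}
\partial_t h=-\nu\,\partial_x^4h+\lambda\,\partial_x^2(\partial_xh)^2+\eta ,
\label{vlds}
\end{equation}
where $\eta$ is Gaussian white noise of strength $2D$.

The global width grows as $t^\beta$ and saturates at a value of order $L^\alpha$ on a substrate of size $L$. The one-loop renormalization group (RG) gives $\alpha=1$ and $\beta=1/3$ in $d=1$~\cite{LDS}. Janssen~\cite{Janssen} found a two-loop correction near $d=4$, which extrapolates to $\alpha=1-\epsilon$ with $\epsilon\approx0.03$ in $d=1$. Simulations of the CRSOS model gave $\alpha=0.94(2)$~\cite{Reis04}. The roughness in a window of size $r$, small compared with the correlation length, defines a further exponent through $\omega(r)\sim\mathcal A\,r^{\aloc}$. In normal scaling the amplitude $\mathcal A$ stays bounded and $\aloc=\alpha$. In anomalous scaling it diverges with time or size.

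Which of these describes Eq.~\eqref{vlds} has long been disputed. Krug~\cite{Krug94} found $\aloc\approx0.7$ and growing slopes in the DT model, and drew an analogy with turbulence. A perturbative treatment of the slopes met infrared singularities~\cite{BDK}. A Flory argument gave $\aloc=8/11$~\cite{Lopez99}, and anomalous scaling was reported in numerical integration~\cite{Xia}. In contrast, RG arguments indicate that local conserved growth is either normal or super-rough~\cite{LCG}, and the anomalies of the lattice models have been attributed to transients~\cite{Reis13}. Luis, de Assis, Ferreira and Andrade~\cite{Luis} applied an optimal detrended fluctuation analysis to all three models and obtained $\aloc\in[0.96,0.98]$. They concluded in favor of normal scaling with Janssen's correction. A recent survey still stresses the need to separate crossovers from asymptotic behavior in such models~\cite{Bernard}.

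The rigorous work that we know of concerns a fixed domain. It includes stationary solutions~\cite{BH}, energy estimates and regularity criteria~\cite{BR}, and an exponential Lyapunov functional for the noiseless equation~\cite{SW}. It does not address the exponents.

In this work we determine $\aloc$ exactly for Eq.~\eqref{vlds} with a lattice cutoff. The argument has two parts. First, the drift is the Laplacian of a chemical potential whose mean size is controlled by the mean square slope. A potential of bounded size cannot prevent the noise from adding a fixed amount of slope variance in every octave of scales, so the slope diverges. Second, the curvature stays bounded. The interface is therefore locally straight in mean square, and $\aloc=1$. This excludes both the value $8/11$ and normal scaling with exponent $1-\epsilon$.

Section~\ref{models} defines the models and averages, and Sec.~\ref{method} derives the basic inequality. The local roughness is treated in Sec.~\ref{local} and the global roughness in Sec.~\ref{global}. Section~\ref{concl} collects the results and their limits.

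\section{Models and basic definitions}
\label{models}

We work on a ring of $L\ge4$ sites, with slopes $u_i=h_{i+1}-h_i$ and Laplacian $\Delta h_i=u_i-u_{i-1}$. The lattice VLDS equation is
\begin{equation}
dh_i=\Delta\mu_i\,dt+\sqrt{2D}\,dB_i,\qquad
\mu_i=\lambda q_i-\nu\Delta h_i,\qquad q_i=Q(u_{i-1},u_i),
\label{sde}
\end{equation}
where the $B_i$ are independent Brownian motions. The parameters $\nu,\lambda,D>0$ are arbitrary; the sign of $\lambda$ is reversed by $h\to-h$.

The function $Q$ discretizes the squared slope. We call it \emph{admissible} if it is locally Lipschitz, if $Q(x,x)=x^2$, $Q(x,y)=Q(-y,-x)$ and $0\le Q(x,y)\le x^2+y^2$, and if
\begin{equation}
\sum_i q_i\,\Delta h_i\le0\quad\text{for every profile.}
\label{stable}
\end{equation}
The last condition is the lattice counterpart of $\int h_x^2h_{xx}\,dx=0$, the identity behind the energy estimate for Eq.~\eqref{vlds}~\cite{BR}. Two examples, with $x^\pm=\max(\pm x,0)$, are the Lam-Shin form~\cite{LS} and the Engquist-Osher upwind form~\cite{EO},
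\begin{equation}
Q_{\rm LS}=\tfrac13(x^2+xy+y^2),\qquad Q_{\rm up}=(x^+)^2+(y^-)^2 .
\end{equation}
In both cases $Q(x,y)(y-x)\le(y^3-x^3)/3$, which telescopes to Eq.~\eqref{stable}. For $Q_{\rm LS}$ this is an equality, and for $Q_{\rm up}$ it follows from the convexity of $(x^\pm)^3$. The central difference $(x+y)^2/4$, known to be unstable~\cite{Dasgupta}, violates Eq.~\eqref{stable}.

Heights are measured from their spatial mean, so $\sum_ih_i=0$ and the noise covariance is $2D(\delta_{ij}-1/L)$. Let $\cL$ be the generator and $V=\sum_ih_i^2$. By Eq.~\eqref{stable},
\begin{equation}
\cL V\le-2\nu\sum_i(\Delta h_i)^2+2DL .
\label{LV}
\end{equation}
Hence $\cL V^n\le-c_LV^n+C_{n,L}$ for every integer $n\ge1$, with $c_L>0$. The noise is nondegenerate on the hyperplane $\sum_ih_i=0$. By the standard Lyapunov criteria~\cite{Kh}, the solution exists for all times, its moments stay bounded, and there is a unique stationary law, which has all moments.

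To treat growth and saturation together, we start from a flat surface and observe it at an exponentially distributed time of mean $T\ge1$:
\begin{equation}
\av{\Phi}=\frac1T\int_0^\infty e^{-t/T}\,\mathbb E\,\Phi(h(t))\,dt .
\end{equation}
A growing power of $t$ becomes the same power of $T$. The value $T=\infty$ denotes the stationary average. All these averages are invariant under translations and reflection of the ring. It\^o's formula and integration by parts in $t$ give
\begin{equation}
\av{\cL\Phi}=\frac{\av{\Phi}-\Phi(0)}{T}
\label{balance}
\end{equation}
for every $C^2$ function $\Phi$ with polynomially bounded derivatives. Taking $\Phi=V$ yields the curvature bound
\begin{equation}
\av{(\Delta h_0)^2}\le D/\nu .
\label{curv}
\end{equation}

Our observables are
\begin{equation}
W^2=\av{h_0^2},\quad \sigma^2=\av{u_0^2},\quad G(r)=\av{(h_r-h_0)^2},\quad K(r)=\av{(h_r-2h_0+h_{-r})^2},
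\end{equation}
and the mean height variance in a window of $r$ sites,
\begin{equation}
\omega^2(r)=\frac1{2r^2}\sum_{i,j=1}^rG(i-j).
\label{omega}
\end{equation}
The function $K$ is insensitive to a linear trend, so it is a detrended fluctuation. We put
\begin{equation}
\ell=\min(L/4,\,T^{1/3}),
\end{equation}
so that $\ell\to\infty$ means that size and time both diverge, in any order. The letters $c$ and $C$ denote positive constants, which may change from line to line and do not depend on $L$, $T$ or $r$.

The local exponent is $\aloc$ if there is an amplitude $\mathcal A(L,T)$ such that, for each fixed $r\ge2$,
\begin{equation}
c\,r^{\aloc}\le\omega(r)/\mathcal A\le C\,r^{\aloc}\quad\text{for all sufficiently large }\ell .
\label{def}
\end{equation}
This covers normal and anomalous scaling, and at most one exponent can satisfy it.

We also consider two particle models, each with unit flux per site. In the CV model, particles stick where they land. The top atom of column $i$ hops at rate $R\varepsilon^{n_i}$ to either adjacent column with equal probability, where $n_i$ counts its lateral bonds and $0<\varepsilon\le1$. In the CRSOS model $|u_i|\le1$. A particle sticks at the nearest \emph{growth site}, meaning a site with $h_i\le h_{i\pm1}$, and ties are broken at random. For these models we take $T$ finite but arbitrarily large. Their total jump rates are bounded, so Eq.~\eqref{balance} holds for them too.

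\section{Fluctuation balance method}
\label{method}

We apply Eq.~\eqref{balance} to a convex function of a detrended height, chosen to grow only linearly. The drift then enters through the first absolute moment of $\mu$, which involves only the second moment of the slope. This closes the hierarchy of moments as an inequality.

\begin{lemma}
Let $m=\av{|\mu_0|}$. For Eq.~\eqref{sde} and every integer $1\le r\le L/4$,
\begin{equation}
K(r)\ge\min\left\{\frac{DT}{3r},\ \Big(\frac{Dr}{34\,m}\Big)^2\right\}.
\label{lemma}
\end{equation}
\end{lemma}

\begin{proof}
Take the triangular weight $\tau_i=(r-|i|)^+/r^2$, whose sum is one, and set
\[
\varphi_i=\tau_{i-r}-2\tau_i+\tau_{i+r},\qquad
X=\sum_i\varphi_ih_i=\sum_i\tau_i\,(h_{i+r}-2h_i+h_{i-r}).
\]
Then $\sum_i\varphi_i=0$, and $\av{X^2}\le K(r)$ by Jensen's inequality. The sequence $\varphi$ is piecewise linear, with values $(0,1,-2,1,0)/r$ at the nodes $(-2r,-r,0,r,2r)$. Its Laplacian consists of the weights $(1,-4,6,-4,1)/r^2$ at these nodes. Therefore
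\begin{equation}
\sum_i|\Delta\varphi_i|\le\frac{16}{r^2},\qquad
N\equiv\sum_i\varphi_i^2\ge\int\varphi^2dx=\frac8{3r},
\label{phi}
\end{equation}
since the trapezoidal rule overestimates the integral of a function that is convex on each unit interval.

Put $a=K(r)^{1/2}$, which is positive because the noise is nondegenerate, and let $\Psi(x)=(a^2+x^2)^{1/2}-a$. Summation by parts gives
\[
\cL\Psi(X)=\Psi'(X)\sum_i\mu_i\Delta\varphi_i+DN\,\Psi''(X).
\]
We have $|\Psi'|\le1$ and $\av{\Psi(X)}\le\av{|X|}\le a$. Moreover, $\Psi''(x)=a^2(a^2+x^2)^{-3/2}$ is a convex decreasing function of $x^2$, so $\av{\Psi''(X)}\ge2^{-3/2}/a$. Equations~\eqref{balance} and \eqref{phi} now give
\begin{equation}
\frac{2\sqrt2}{3}\,\frac{D}{ra}\le\frac aT+\frac{16\,m}{r^2}.
\label{key}
\end{equation}
One of the terms on the right is at least half of the left side. Thus $a^2\ge\sqrt2DT/(3r)$ or $a\ge\sqrt2Dr/(48m)$, which implies Eq.~\eqref{lemma}.
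\end{proof}

The contributions of different scales add up. The parallelogram identity gives $K(r)=4G(r)-G(2r)$, that is, $G(r)/r^2=K(r)/(4r^2)+G(2r)/(2r)^2$. Iterating and dropping the nonnegative remainder, we find for $r\le\ell$
\begin{equation}
\frac{G(r)}{r^2}\ge\frac14\sum_{j\ge0:\ 2^jr\le\ell}\frac{K(2^jr)}{(2^jr)^2}.
\label{octaves}
\end{equation}
The sum has at least $\frac12[1+\ln(\ell/r)]$ terms.

\section{Scaling of the local roughness}
\label{local}

Our main result is the following.

\begin{theorem}
\label{t1}
Consider Eq.~\eqref{sde} with any admissible $Q$, any $L\ge4$ and $1\le T\le\infty$. The mean square slope obeys
\begin{equation}
\sigma^2\ge c\,(1+\ln\ell)^{1/3}.
\label{slope}
\end{equation}
For $2\le r\le L$ the local roughness obeys
\begin{equation}
1-\frac{Dr^2}{12\nu\sigma^2}\le\frac{12\,\omega^2(r)}{\sigma^2(r^2-1)}\le1 .
\label{shape}
\end{equation}
Consequently $\omega^2(r)/\sigma^2\to(r^2-1)/12$ as $\ell\to\infty$. The local exponent exists and is
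\begin{equation}
\aloc=1,
\end{equation}
with the divergent amplitude $\mathcal A=\sigma$. In addition, for all $1\le r\le\ell$,
\begin{equation}
\frac{c\,r^2\,[1+\ln(\ell/r)]}{\sigma^4}\le G(r)\le\sigma^2r^2 .
\label{range}
\end{equation}
\end{theorem}

\begin{proof}
Admissibility and Eq.~\eqref{curv} give $m\le2\lambda\sigma^2+\sqrt{\nu D}$. For $r\le\ell$ we have $T/r\ge r^2$, so the Lemma gives $K(r)\ge cr^2/(1+\sigma^2)^2$. By Eq.~\eqref{octaves},
\[
G(r)\ge\frac{c\,r^2\,[1+\ln(\ell/r)]}{(1+\sigma^2)^2}.
\]
At $r=1$ the left side is $\sigma^2$, which shows first that $\sigma\ge c$. We may therefore replace $1+\sigma^2$ by $\sigma^2$, changing the constant. This proves the lower bound in Eq.~\eqref{range}, whose case $r=1$ is Eq.~\eqref{slope}.

Next, $u_i-u_j$ is, up to sign, a sum of $|i-j|$ curvatures. Hence $\av{(u_i-u_j)^2}\le(i-j)^2D/\nu$, and
\[
0\le\sigma^2r^2-G(r)=\frac12\sum_{i,j=1}^{r}\av{(u_i-u_j)^2}\le\frac{D}{12\nu}\,r^2(r^2-1),
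\]
where we used $\sum_{i,j=1}^r(i-j)^2=r^2(r^2-1)/6$. This gives the upper bound in Eq.~\eqref{range}. It also shows that $G(n)/(\sigma^2n^2)$ lies between $1-Dr^2/(12\nu\sigma^2)$ and $1$ for $0<|n|<r$. Substitution in Eq.~\eqref{omega} yields Eq.~\eqref{shape}.
\end{proof}

Equation~\eqref{shape} says that a window with $r\ll\sigma$ is dominated by its tilt. One may ask whether an exponent $1-\epsilon$ reappears once the tilt is removed, as in the detrending methods of Ref.~\cite{Luis}. Since $G$ is bounded on the ring, iterating the parallelogram identity indefinitely gives $\sigma^2=\frac14\sum_{j\ge0}4^{-j}K(2^j)$. A bound $K(r)\le Cr^{2H}$ with $H<1$ would then keep $\sigma$ bounded, so no such bound holds.

Allowing a size-dependent amplitude does not rescue the exponent. To see this, let $S(k)=L^{-1}\av{|\sum_jh_je^{-ikj}|^2}$ be the stationary structure factor. The normal, super-rough, intrinsically anomalous and faceted scaling forms of Ref.~\cite{RLR} are all cases of
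\begin{equation}
c\,b_L|k|^{-1-2\alpha_s}\le S(k)\le C\,b_L|k|^{-1-2\alpha_s},\qquad 0<|k|\le k_0,
\label{ansatz}
\end{equation}
where $k_0\le\pi$ is fixed and the amplitude $b_L$ is arbitrary.

\begin{corollary}
If Eq.~\eqref{ansatz} holds for an admissible $Q$, then $\alpha_s\ge1$ and $W\ge cL(\ln L)^{-1/3}$ for large $L$. In particular, $\alpha\ge1$.
\end{corollary}

\begin{proof}
With $\hat k=2\sin(k/2)$, Eq.~\eqref{curv} reads $L^{-1}\sum_k\hat k^4S(k)\le D/\nu$. The modes with $k_0/2\le|k|\le k_0$ show that $b_L\le C$ for large $L$. The same bound shows that modes with $|k|>k_0$ contribute at most $C$ to $\sigma^2=L^{-1}\sum_k\hat k^2S(k)$. Thus
\[
\sigma^2\le C+Cb_L\,L^{-1}\sum_{0<|k|\le k_0}|k|^{1-2\alpha_s}.
\]
For $\alpha_s<1$ the right side is bounded, contradicting Eq.~\eqref{slope}. For $\alpha_s\ge1$ it is at most $C+Cb_LL^{2\alpha_s-2}\ln L$. The lowest mode gives $W^2\ge S(2\pi/L)/L\ge cb_LL^{2\alpha_s}$. Hence $\sigma^2\le C+CW^2L^{-2}\ln L$, and Eq.~\eqref{slope} completes the proof.
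\end{proof}

We now turn to the particle models. In both, the mean velocity of column $i$ in a given configuration is exactly $1+\Delta\mu_i$. For the CV model, $\mu_i=R\varepsilon^{n_i}/2$, a familiar property of Arrhenius dynamics~\cite{Krug97}. Thus $m\le R/2$.

For the CRSOS model, let site $i$ lie at distances $x$ and $y$ from the nearest growth sites on its left and right, with $x=y=0$ at a growth site. Put $\mu_i=xy/2$. Inside a gap between growth sites, $1+\Delta\mu_i=0$. At a growth site between gaps of lengths $g$ and $g'$, $1+\Delta\mu_i=(g+g')/2$. These are the deposition rates of the model. A particle landing at $i$ hops a distance $s_i=\min(x,y)$. Over a gap of length $g$, $\sum\mu_i=(g^3-g)/12$, while $\sum s_i^2$ equals $(g^3-g)/12$ for odd $g$ and $(g^3+2g)/12$ for even $g$. Thus $m\le\av{s^2}$.

\begin{theorem}
\label{t2}
For the CV and CRSOS models and $1\le r\le\ell$,
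\begin{equation}
G(r)\ge\frac{c\,r^2\,[1+\ln(\ell/r)]}{(1+m)^2}-\frac43 .
\label{particle}
\end{equation}
In the CV model, therefore, $\sigma^2\ge c\ln\ell-C$ and $W\ge c\ell-C$. In the CRSOS model,
\begin{equation}
1+\av{s^2}\ge c\,\max\Big\{\sqrt{1+\ln\ell},\ \frac{\ell}{1+W}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Repeat the proof of the Lemma with $a^2=K(r)+4$, so that $|\varphi_i|\le a$. For $|y|\le a$ we have $a^2+(x+y)^2\le3(a^2+x^2)$, and hence $\Psi''(x+y)\ge3^{-3/2}\Psi''(x)$. Apply Taylor's formula to deposition events, whose rates we call $\rho_i$, and convexity to the CV hops. This gives
\[
\cL\Psi(X)\ge\Psi'(X)\sum_i\mu_i\Delta\varphi_i+\tfrac1{11}\Psi''(X)\sum_i\rho_i\varphi_i^2 .
\]
The last sum is $N$ for CV and $N+\sum_i\mu_i\Delta(\varphi^2)_i$ for CRSOS. From
\[
\Delta(\varphi^2)_i=2\varphi_i\Delta\varphi_i+(\varphi_{i+1}-\varphi_i)^2+(\varphi_i-\varphi_{i-1})^2
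\]
we get $\sum_i|\Delta(\varphi^2)_i|\le104/r^3$. Since $\Psi''\le1/2$, the extra CRSOS term has mean absolute value at most $Cm/r^2$. Equation~\eqref{key} is thus replaced by $c/(ra)\le a/T+Cm/r^2$, so $K(r)+4\ge cr^2/(1+m)^2$ for $r\le\ell$. Equation~\eqref{octaves} gives Eq.~\eqref{particle}. The other claims follow by taking $r=1$ and $r=\lfloor\ell\rfloor$, using $G\le4W^2$ and, for CRSOS, $G(1)\le1$.
\end{proof}

The CV model thus has $\alpha\ge1$, $\beta\ge1/3$ and divergent slopes for all $R$ and $\varepsilon$. The value $0.96(1)$ of Ref.~\cite{Luis} cannot be an asymptotic exponent of normal scaling for this model. In the CRSOS model the slopes are bounded by construction, and the divergence appears in the hop length. There $\alpha=1-\epsilon$ would require $\av{s^2}$ to grow at least as $L^{\epsilon}$.

\section{Scaling of the global roughness}
\label{global}

In the stationary state, Eq.~\eqref{range} and the relations $G\le4W^2$ and $W^2=(2L)^{-1}\sum_{r=0}^{L-1}G(r)$ give
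\begin{equation}
cL/\sigma^2\le W\le\sigma L
\label{sandwich}
\end{equation}
for every admissible $Q$. Hence $\alpha=1$ exactly if $\sigma$ grows more slowly than every power of $L$. For the upwind scheme we can bound the width with no hypothesis at all.

\begin{theorem}
\label{t3}
For $Q=Q_{\rm up}$, $L\ge4$ and $1\le T\le\infty$,
\begin{equation}
c\min(L^{2/3},T^{2/7})\le W\le CL^{4/3},\qquad \sigma^4\le CW .
\end{equation}
Thus $2/3\le\alpha\le4/3$ and $\beta\ge2/7$ whenever these exponents exist.
\end{theorem}

In particular, an arbitrarily weak nonlinearity destroys the exponent $\alpha=3/2$ of the linear equation. The proof uses a convex functional whose second derivative is monotone in the height. That such an asymmetry makes the nonlinearity dissipative is known from the exponential functional of Stein and Winkler~\cite{SW,BR}. We combine it with a truncation of the kind used by Boccardo and Gallou\"et~\cite{BG}, which keeps the noise term bounded.

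\begin{proof}
Fix $A\ge A_0\equiv3\nu/\lambda$, and let
\[
\theta(y)=\max(-A,\min(y,A)),\qquad f(y)=\frac32-\frac{\theta(y)}{2A}.
\]
The function $f$ is nonincreasing, takes values in $[1,2]$ and has Lipschitz constant $1/(2A)$. Define $F$ by $F''=f$ and $F(0)=F'(0)=0$. Put $\Phi=\sum_iF(h_i)\ge0$ and
\[
v_i=F'(h_{i+1})-F'(h_i),\qquad w_i=\theta(h_{i+1})-\theta(h_i),\qquad d_i=\frac{|w_i|}{2A}.
\]
Here $d_i$ is the variation of $f$ across bond $i$. Summation by parts gives
\begin{equation}
\cL\Phi\le\sum_i(\lambda q_i-\nu\Delta h_i)(v_i-v_{i-1})+2DL .
\label{LPhi}
\end{equation}

\emph{Nonlinear term.} If $p\le p'$ are the two heights of bond $i$, define
\[
I_i=\int_p^{p'}[f(y)-f(p')]\,dy=|v_i|-|u_i|f(p').
\]
The integrand falls from $d_i$ to zero with slope at most $1/(2A)$ in absolute value, so $I_i\ge Ad_i^2$.

Write $x=u_{i-1}^+$ and $y=u_i^+$. If $y>0$, then $v_i=y\bar f$ with $0<\bar f\le f(h_i)$, and $x^2y\le(2x^3+y^3)/3$ gives
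\[
x^2v_i\le\tfrac23x^3f(h_i)+\tfrac13y^2v_i .
\]
This also holds for $y=0$, because then $v_i\le0$. If $x>0$, then $h_i$ is the upper height of bond $i-1$. Hence $x^3f(h_i)=x^2(v_{i-1}-I_{i-1})$ in all cases, and
\[
x^2(v_i-v_{i-1})\le\tfrac13\big(y^2v_i-x^2v_{i-1}\big)-\tfrac23x^2I_{i-1}.
\]
The first term on the right telescopes around the ring. Reflection gives the same estimate for the part $(u_i^-)^2$ of $q_i$. Adding the two,
\begin{equation}
\sum_iq_i(v_i-v_{i-1})\le-\frac23\sum_iu_i^2I_i\le-\frac{2A}3\sum_iu_i^2d_i^2 .
\label{nl}
\end{equation}

\emph{Linear term.} We have $v_i-v_{i-1}=f(h_i)\Delta h_i+e_i$ with $|e_i|\le|u_i|d_i+|u_{i-1}|d_{i-1}$. Since $f\ge1$,
\begin{equation}
-\sum_i\Delta h_i\,(v_i-v_{i-1})\le\frac14\sum_ie_i^2\le\sum_iu_i^2d_i^2 .
\label{lin}
\end{equation}
For $A\ge A_0$, Eqs.~\eqref{LPhi}--\eqref{lin} give $\cL\Phi\le-(\lambda A/3)\sum_iu_i^2d_i^2+2DL$. By Eq.~\eqref{balance}, $\av{\cL\Phi}\ge0$. Using $|w_0|\le|u_0|$, we obtain
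\begin{equation}
\av{w_0^4}\le4A^2\av{u_0^2d_0^2}\le\frac{24DA}{\lambda}.
\label{trunc}
\end{equation}

\emph{Upper bound on the width.} Suppose that $\max_i|h_i|\ge A$. The heights sum to zero, so $\theta(h_i)$ has range at least $A$, and $\sum_i|w_i|\ge2A$ around the ring. By H\"older's inequality, $L^{-1}\sum_iw_i^4\ge(2A/L)^4$. Equation~\eqref{trunc} then gives
\begin{equation}
{\rm Prob}\big(\max_i|h_i|\ge A\big)\le\frac{3DL^4}{2\lambda A^3},\qquad A\ge A_0 .
\end{equation}
Integrating against $2A\,dA$ above $A_1=\max(A_0,L^{4/3})$ yields $W^2\le A_1^2+3DL^4/(\lambda A_1)\le CL^{8/3}$.

\emph{Upper bound on the slope.} Let $Y=\max(|h_0|,|h_1|)$ and $B=\max(W,A_0)$. On the event $Y\le A$ we have $w_0=u_0$. By Eq.~\eqref{trunc} and the Cauchy-Schwarz inequality, the event $Y\le B$ contributes at most $CB^{1/2}$ to $\sigma^2$. For $j\ge0$, the event $2^jB<Y\le2^{j+1}B$ has probability at most $2\cdot4^{-j}$ by Chebyshev's inequality, so it contributes at most $C(2^jB)^{1/2}2^{-j}$. Summing over $j$ gives $\sigma^2\le CB^{1/2}$. Since $W\ge\sigma/2\ge c$, we have $B\le CW$, and hence $\sigma^4\le CW$.

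\emph{Lower bound on the width.} Now $m^2\le C\sigma^4\le CW$, while $K(r)\le16W^2$. The Lemma gives $W^2\ge c\min(T/r,\,r^2/W)$, so $W\ge c\min[(T/r)^{1/2},\,r^{2/3}]$. Take $r=\lfloor\min(L/4,T^{3/7})\rfloor$.
\end{proof}

Finally, one large-scale correlation can be found exactly. Its balance equation is the analogue of the K\'arm\'an-Howarth relation behind the four-fifths law of turbulence~\cite{Frisch}. Here Theorem~\ref{t3} proves that the viscous term is negligible.

\begin{theorem}
\label{t4}
In the stationary state, for every admissible $Q$ and $0\le r\le L$,
\begin{equation}
\lambda\av{q_0(h_0-h_r)}=\frac{D\,r(L-r)}{2L}-\frac\nu2\av{(u_r-u_0)^2}.
\label{KH}
\end{equation}
For $Q=Q_{\rm up}$ the last term is $O(L^{2/3})$ uniformly in $r$, and
\begin{equation}
\av{h_0q_0}=\frac{DL}{12\lambda}\big[1+O(L^{-1/3})\big].
\label{law}
\end{equation}
\end{theorem}

\begin{proof}
The function $\Gamma(r)=\av{\mu_0h_r}$ is even, by reflection symmetry. Equation~\eqref{balance} with $\Phi=h_0h_r$ gives $\Delta\Gamma(r)=-D(\delta_{r0}-1/L)$. The periodic solution is $\Gamma(0)-\Gamma(r)=Dr(L-r)/(2L)$. Translation invariance gives $\av{h_r\Delta h_0}=-\av{u_0u_r}$. The linear part of $\mu_0$ therefore contributes $\nu(\sigma^2-\av{u_0u_r})=\frac\nu2\av{(u_r-u_0)^2}$ to $\Gamma(0)-\Gamma(r)$, which proves Eq.~\eqref{KH}.

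For $Q_{\rm up}$ this contribution is at most $2\nu\sigma^2\le CL^{2/3}$, by Theorem~\ref{t3}. Averaging Eq.~\eqref{KH} over $r=0,\dots,L-1$ gives $\lambda\av{h_0q_0}=D(L^2-1)/(12L)-\nu\sigma^2$, and Eq.~\eqref{law} follows.
\end{proof}

Naive power counting gives $\av{h(\nabla h)^2}\sim L^{3\alpha-2}$. This correlation therefore has exactly its one-loop exponent, with an amplitude independent of $\nu$. That alone does not prove $\alpha=1$ for the width.

\section{Conclusions}
\label{concl}

We have proved that the one-dimensional VLDS equation, with any admissible lattice cutoff and at any coupling, has $\aloc=1$ and a divergent mean square slope. Table~\ref{tab} compares the results with earlier estimates. They confirm, for this equation, the prediction of Ref.~\cite{LCG} that intrinsic anomalous roughening does not occur. They also exclude the normal scaling with exponent $1-\epsilon$ supported in Ref.~\cite{Luis}. Janssen's expansion near $d=4$ is not in question, but its extrapolation to $d=1$ is incompatible with every scaling form of the type~\eqref{ansatz}.

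\begin{table}[h]
\caption{Earlier estimates and the results proved here, in $d=1$.}
\label{tab}
\begin{tabular}{llll}
\hline\hline
Model & Quantity & Earlier work & This work\\
\hline
VLDS, admissible $Q$ & $\aloc$ & $8/11$~\cite{Lopez99}; $0.96$--$0.98$ for the class~\cite{Luis} & exactly $1$\\
VLDS, admissible $Q$ & $\sigma^2$ & power law~\cite{Lopez99}; no anomaly~\cite{Luis} & $\ge c(\ln\ell)^{1/3}$\\
VLDS, admissible $Q$ & $\alpha$ & $1$~\cite{LDS}; $\approx0.97$~\cite{Janssen} & $\ge1$, given Eq.~\eqref{ansatz}\\
VLDS, upwind & $\alpha$ & as above & in $[2/3,4/3]$\\
VLDS, upwind & $\av{h_0q_0}$ & & $\simeq DL/12\lambda$\\
CV & roughness & normal, exponent $0.96(1)$~\cite{Luis} & $\alpha\ge1$, $\sigma\to\infty$\\
CRSOS & $\av{s^2}$ & & $\ge c\sqrt{\ln\ell}-1$\\
\hline\hline
\end{tabular}
\end{table}

The results have definite limits. They are proved at fixed lattice spacing and, in the growth regime, for time-averaged moments. The guaranteed divergence of the slope is very slow, so a simulation of moderate size may well show an effective exponent slightly below one. We have not decided whether the divergence is logarithmic or a power law, and so we have not proved that the global exponent equals one. By Eq.~\eqref{sandwich}, a subpolynomial upper bound on $\sigma$ would settle that question.

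Among the particle models, the DT model was not treated, and $\alpha<1$ is not excluded for the CRSOS model. For the latter, Theorem~\ref{t2} offers a test that needs no detrending: if the mean square hop length grows more slowly than every power of $L$, then $\alpha=1$.

\begin{thebibliography}{99}
\bibitem{BS} A.-L. Barab\'asi and H. E. Stanley, \emph{Fractal Concepts in Surface Growth} (Cambridge University Press, 1995).
\bibitem{Krug97} J. Krug, Adv. Phys. \textbf{46}, 139 (1997).
\bibitem{KPK} Y. Kim, D. K. Park, and J. M. Kim, J. Phys. A \textbf{27}, L533 (1994).
\bibitem{CV} S. Clarke and D. D. Vvedensky, Phys. Rev. Lett. \textbf{58}, 2235 (1987).
\bibitem{DT} S. Das Sarma and P. Tamborenea, Phys. Rev. Lett. \textbf{66}, 325 (1991).
\bibitem{Villain} J. Villain, J. Phys. I (France) \textbf{1}, 19 (1991).
\bibitem{LDS} Z.-W. Lai and S. Das Sarma, Phys. Rev. Lett. \textbf{66}, 2348 (1991).
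\bibitem{Janssen} H. K. Janssen, Phys. Rev. Lett. \textbf{78}, 1082 (1997).
\bibitem{Reis04} F. D. A. Aar\~ao Reis, Phys. Rev. E \textbf{70}, 031607 (2004).
\bibitem{Krug94} J. Krug, Phys. Rev. Lett. \textbf{72}, 2907 (1994).
\bibitem{BDK} J. K. Bhattacharjee, S. Das Sarma, and R. Kotlyar, Phys. Rev. E \textbf{53}, R1313 (1996).
\bibitem{Lopez99} J. M. L\'opez, Phys. Rev. Lett. \textbf{83}, 4594 (1999).
\bibitem{Xia} H. Xia, G. Tang, Z. Xun, and D. Hao, Surf. Sci. \textbf{607}, 138 (2013).
\bibitem{LCG} J. M. L\'opez, M. Castro, and R. Gallego, Phys. Rev. Lett. \textbf{94}, 166103 (2005).
\bibitem{Reis13} F. D. A. Aar\~ao Reis, Phys. Rev. E \textbf{88}, 022128 (2013).
\bibitem{Luis} E. E. Mozo Luis, T. A. de Assis, S. C. Ferreira, and R. F. S. Andrade, arXiv:1812.03114 (2018).
\bibitem{Bernard} M. Bernard, \emph{Fluctuations and multifractality in stochastic models of interface growth and population dynamics}, arXiv:2609.34468 (2026), Sec.~1.5.
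\bibitem{BH} D. Bl\"omker and M. Hairer, Stoch. Anal. Appl. \textbf{22}, 903 (2004).
\bibitem{BR} D. Bl\"omker and M. Romito, Dyn. Partial Differ. Equ. \textbf{6}, 227 (2009).
\bibitem{SW} O. Stein and M. Winkler, Eur. J. Appl. Math. \textbf{16}, 767 (2005).
\bibitem{LS} C.-H. Lam and F. G. Shin, Phys. Rev. E \textbf{58}, 5592 (1998).
\bibitem{EO} B. Engquist and S. Osher, Math. Comp. \textbf{36}, 321 (1981).
\bibitem{Dasgupta} C. Dasgupta, S. Das Sarma, and J. M. Kim, Phys. Rev. E \textbf{54}, R4552 (1996).
\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed. (Springer, 2012), Chaps.~3 and 4.
\bibitem{RLR} J. J. Ramasco, J. M. L\'opez, and M. A. Rodr\'iguez, Phys. Rev. Lett. \textbf{84}, 2199 (2000).
\bibitem{BG} L. Boccardo and T. Gallou\"et, J. Funct. Anal. \textbf{87}, 149 (1989).
\bibitem{Frisch} U. Frisch, \emph{Turbulence: The Legacy of A. N. Kolmogorov} (Cambridge University Press, 1995).
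\end{thebibliography}

\end{document}
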